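\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\imp}{\to}
\newcommand{\IPL}{\mathbf{IPL}}
\newcommand{\CPL}{\mathbf{CPL}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\Gthree}{\mathbf{G3}}
\newcommand{\LL}{\mathbf{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Direct Proof of the Characterization of Strongly Equivalent
Logic Programs in Jankov's Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Jongh and Hendriks showed that $\KC$, intuitionistic logic with the
axiom $\neg A\vee\neg\neg A$, is the weakest intermediate logic in which
equivalence of logic programs coincides with strong equivalence. Their
proof rests on the Kripke completeness of $\KC$ and on the
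characterization of strong equivalence in 3-valued G\"odel logic. We give
a short proof that assumes neither. It turns on one observation: for
formulas without implication, membership in a prime theory of $\KC$ is
computed by the Gelfond--Lifschitz reduct, taken with respect to any
classical model of the theory. The proof covers finite and infinite
programs, as well as the restricted languages, normal programs included.
\end{abstract}

\section{Introduction}

A propositional logic program can be read in two ways. It is a set of
formulas $A\imp B$, from which consequences may be derived in some logic.
It is also a description of a family of \emph{answer sets}, which are
defined by a reduct and a minimality condition~\cite{gl,ltt}. The two
readings meet when one asks whether a group of rules may be exchanged for
another inside any larger program. Programs for which this is so are
called \emph{strongly equivalent}.

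Lifschitz, Pearce and Valverde~\cite{lpv} introduced this notion and
proved that it amounts to equivalence in 3-valued G\"odel logic
$\Gthree$, the logic of here-and-there. Turner~\cite{turner} simplified
their argument by stating it in terms of reducts. De Jongh and
Hendriks~\cite{djh} determined how much logic is really needed. Their main
theorem says that, for rules whose bodies and heads are built with
$\wedge$, $\vee$ and $\neg$, the weakest intermediate logic that captures
strong equivalence is Jankov's logic $\KC$. They also obtained this
conclusion for several smaller languages.

The proof in~\cite{djh} is the only one known to us. It goes from an
underivable rule to a difference in answer sets in four stages.
\begin{enumerate}
\item The completeness theorem for $\KC$~\cite{jankov} supplies a Kripke
countermodel with a single terminal node.
\item An induction on formulas, followed by an argument for rules, shrinks
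this model to two nodes.
\item Three further lemmas translate truth in the two-node model into
statements about reducts.
\item The construction of~\cite{lpv} turns these statements into rules
whose addition separates the programs.
\end{enumerate}
One may use Turner's argument for the last stage, or a later completeness
proof such as~\cite{lewitzka} for the first, but all four stages remain.

In this paper we show that the first three stages can be replaced by
Lindenbaum's lemma and an induction of a few lines (lemma~\ref{key}). A
single prime theory of $\KC$ already gives the required statements about
reducts. We therefore need no canonical model, no truth lemma for
implication, no proof that a terminal node is unique, and no shrinking of
models. The same induction also gives the converse, that equivalent
programs have the same answer sets. The fourth stage is short and is
proved here too. Apart from elementary properties of derivations, we
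assume only the completeness of classical logic and the soundness of
intuitionistic logic on a frame with two nodes.

\section*{Acknowledgements}

The theorem, and the two examples in the proof of
corollary~\ref{weakest}, are due to de Jongh and Hendriks~\cite{djh}. The
separating programs in theorem~\ref{main} come from~\cite{lpv}, and are
handled as in~\cite{turner}. Lemma~\ref{sound} is Pearce's
characterization of answer sets~\cite{pearce}, in the form given
in~\cite{lpv}. Lemma~\ref{lind} is standard, and pairing a prime theory
with a classical extension is familiar from completeness proofs for
here-and-there, such as that in~\cite{lpv07}. Lemma~\ref{key} has two
further relatives: the use of negated and doubly negated atoms to describe
answer sets intuitionistically~\cite{ona}, and the fact that Stone algebras
are subdirect products of chains with two or three elements
(see~\cite{bd}). What is contributed here is the direct passage from prime
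theories to reducts, and its use for both directions of the theorem.

\section{Preliminaries}

Formulas are built from atoms, $\top$ and $\bot$ by means of $\wedge$,
$\vee$, $\imp$ and $\neg$. For a set of atoms $X$, we write $X\models A$
if $A$ is classically true when exactly the atoms in $X$ are true, and
similarly $X\models T$ for a set of formulas $T$.

An \emph{intermediate logic} $\LL$ results from intuitionistic logic $\IPL$
by adding axiom schemes valid in classical logic $\CPL$. For $\KC$ the
added scheme is $\neg A\vee\neg\neg A$. We write $T\vdash_\LL A$ if $A$
follows from $T$ and the theorems of $\LL$ by modus ponens. This relation
satisfies the deduction theorem and is preserved by substitution. We write
$T_1\equiv_\LL T_2$ if each set derives every member of the other.

We use two textbook facts (see for example~\cite{cz}).

\begin{fact}\label{cpl}
If $T\nvdash_\CPL\bot$, then $X\models T$ for some set of atoms $X$.
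\end{fact}

For $Y\subseteq X$, consider the Kripke model with two nodes, the lower
carrying the atoms $Y$ and the upper the atoms $X$. Let $\Gamma_{Y,X}$ be
the set of formulas forced at the lower node. The next fact spells out
soundness, persistence and the forcing clauses for this model.

\begin{fact}\label{two}
The set $\Gamma=\Gamma_{Y,X}$ contains the theorems of $\IPL$ and is closed
under modus ponens. Its atoms are those of $Y$, and $X\models\Gamma$.
Moreover:
\begin{enumerate}
\item $C\vee D\in\Gamma$ iff $C\in\Gamma$ or $D\in\Gamma$;
\item $\neg C\in\Gamma$ iff $X\not\models C$;
\item $C\imp D\in\Gamma$ iff $X\models C\imp D$ and
($C\notin\Gamma$ or $D\in\Gamma$).
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{prime theory} is a set of formulas that is closed under
$\vdash_\KC$, does not contain $\bot$, and contains $C$ or $D$ whenever it
contains $C\vee D$.
\end{definition}

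Each $\Gamma_{Y,X}$ is a prime theory, since by clause~2 it contains one of
$\neg C$ and $\neg\neg C$ for every $C$. Our other source of prime theories
is Lindenbaum's lemma.

\begin{lemma}\label{lind}
If $T\nvdash_\KC B$, there are a prime theory $\Gamma\supseteq T$ with
$B\notin\Gamma$ and a set of atoms $X$ with $X\models\Gamma$.
\end{lemma}

\begin{proof}
Derivations are finite, so Zorn's lemma gives a maximal
$\Gamma\supseteq T$ that does not derive $B$. It is closed under
derivability and contains neither $B$ nor $\bot$. If $C,D\notin\Gamma$,
then $\Gamma$ derives $C\imp B$ and $D\imp B$, so $C\vee D\notin\Gamma$.
Thus $\Gamma$ is prime.

Likewise, extend $\Gamma$ to a maximal set that does not derive $\bot$.
This set derives $C$ or $\neg C$ for each $C$, hence every instance of
excluded middle. So it is classically consistent, and fact~\ref{cpl}
provides $X$.
\end{proof}

\section{Answer sets and prime theories}

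This section recalls the answer set semantics of~\cite{gl,ltt} and relates
it to prime theories.

A \emph{nested expression} is a formula in which $\imp$ does not occur. A
\emph{rule} is an implication between nested expressions, and a
\emph{program} is a possibly infinite set of rules. An atom $p$ in a
program stands for the rule $\top\imp p$.

\begin{definition}
The \emph{reduct} $A^X$ is obtained from $A$ by replacing each outermost
subformula of the form $\neg D$ with $\bot$ if $X\models D$, and with
$\top$ otherwise. The reduct $\Pi^X$ of a program is taken rule by rule. A
set of atoms $X$ is an \emph{answer set} of $\Pi$ if $X$ satisfies $\Pi^X$
and no proper subset of $X$ does.
\end{definition}

The reduct replaces subformulas by their truth values in $X$. Hence
$X\models\Pi^X$ iff $X\models\Pi$, which we use without further mention.

Both directions of the theorem come from the following lemma.

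\begin{lemma}\label{key}
Let $\Gamma$ be a prime theory, $Y$ the set of atoms that belong to
$\Gamma$, and $X$ any set of atoms with $X\models\Gamma$. Then for every
nested expression $C$,
\[
C\in\Gamma\quad\Longleftrightarrow\quad Y\models C^X .
\]
\end{lemma}

\begin{proof}
By induction on $C$. Atoms and constants are immediate. The step for
$\wedge$ holds because $\Gamma$ is closed under derivability, and the step
for $\vee$ because it is also prime. Let $C=\neg D$. If $X\models D$, then
$C^X=\bot$, and $\neg D\notin\Gamma$ because $X\models\Gamma$. If
$X\not\models D$, then $C^X=\top$, and $\neg\neg D\notin\Gamma$ for the same
reason. Since $\neg D\vee\neg\neg D\in\Gamma$, it follows that
$\neg D\in\Gamma$.
\end{proof}

\begin{lemma}\label{sound}
$X$ is an answer set of $\Pi$ iff $X$ is the one and only $Y\subseteq X$
with $\Pi\subseteq\Gamma_{Y,X}$.
\end{lemma}

\begin{proof}
Apply lemma~\ref{key} to $\Gamma_{Y,X}$. Clause~3 of fact~\ref{two} then
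says that $\Pi\subseteq\Gamma_{Y,X}$ iff $X\models\Pi$ and
$Y\models\Pi^X$. So the stated condition is the definition of an answer
set.
\end{proof}

\section{Strong equivalence in intermediate logics}

We now show that $\KC$ captures strong equivalence, and then that every
intermediate logic which does so contains $\KC$. To treat all fragments
together, let a \emph{language} be any set of rules that includes the rules
$p$ and $p\imp q$ for all atoms $p,q$.

\begin{definition}
Let $L$ be a language. Programs $\Pi_1,\Pi_2\subseteq L$ are
\emph{strongly equivalent in $L$} if, for each $\Pi\subseteq L$, the answer
sets of $\Pi_1\cup\Pi$ are exactly those of $\Pi_2\cup\Pi$.
\end{definition}

\begin{theorem}\label{main}
Let $L$ be a language and $\Pi_1,\Pi_2\subseteq L$. Then $\Pi_1$ and
$\Pi_2$ are strongly equivalent in $L$ iff $\Pi_1\equiv_\KC\Pi_2$. This
also holds if all programs, including the added ones, are required to be
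finite.
\end{theorem}

\begin{proof}
If $\Pi_1\equiv_\KC\Pi_2$, then $\Pi_1\cup\Pi$ and $\Pi_2\cup\Pi$ are
contained in the same prime theories. By lemma~\ref{sound} they have the
same answer sets.

Otherwise we may assume, by symmetry, that $\Pi_1\nvdash_\KC A\imp B$ for
some rule $A\imp B$ of $\Pi_2$. Lemma~\ref{lind} gives a prime theory
$\Gamma\supseteq\Pi_1\cup\{A\}$ with $B\notin\Gamma$, and a set
$X\models\Gamma$. Let $Y$ be the set of atoms that belong to $\Gamma$. If
$\Gamma$ contains the body of a rule of $\Pi_1$, it contains the head,
whereas it contains $A$ but not $B$. By lemma~\ref{key} and
$X\models\Gamma$, therefore,
\[
Y\subseteq X,\qquad X\models\Pi_1,\qquad
Y\models\Pi_1^X,\qquad Y\not\models\Pi_2^X .
\]
Delete from $X$ and $Y$ the atoms that do not occur in $\Pi_1\cup\Pi_2$.
The four statements remain true, and the programs added below are finite
if $\Pi_1$ and $\Pi_2$ are.

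If $X\not\models\Pi_2$, then $X$ is an answer set of $\Pi_1\cup X$ but not
of $\Pi_2\cup X$.

If $X\models\Pi_2$, then $X\models\Pi_2^X$, so $Y\neq X$. Put
\[
\Pi=Y\cup\{p\imp q\mid p,q\in X\setminus Y\}.
\]
This program is its own reduct, and the subsets of $X$ that satisfy it are
exactly $Y$ and $X$. Both satisfy $\Pi_1^X$, and only $X$ satisfies
$\Pi_2^X$. Hence $X$ is an answer set of $\Pi_2\cup\Pi$ but not of
$\Pi_1\cup\Pi$.
\end{proof}

Following~\cite{djh}, a list of connectives in square brackets denotes the
set of formulas built from atoms with those connectives, and atoms count as
rules in every fragment. A \emph{normal} program is a finite set of rules
whose heads are atoms and whose bodies are possibly empty conjunctions of
atoms and negated atoms. The next corollary is the main theorem
of~\cite{djh}, together with its variants for restricted languages.

\begin{coroll}\label{weakest}
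Consider the programs in $\{A\imp B\mid A,B\in F\}$, where $F$ is one of
$[\wedge,\vee,\neg]$, $[\wedge,\neg]$, $[\vee,\neg]$ and $[\neg]$, or
consider the normal programs. In each case $\KC$ is the weakest
intermediate logic $\LL$ for which $\equiv_\LL$ coincides with strong
equivalence: it has this property, and every $\LL$ with this property
contains it.
\end{coroll}

\begin{proof}
By theorem~\ref{main}, $\KC$ has the property. Suppose $\LL$ has it too.
For a program $\Pi$ and a rule $R$ of the kind considered,
$\Pi\vdash_\KC R$ makes $\Pi$ and $\Pi\cup\{R\}$ strongly equivalent, and
so implies $\Pi\vdash_\LL R$. In the first four cases this gives
\[
\neg p\imp q,\quad \neg\neg p\imp q\quad\vdash_\LL\quad q .
\]
For normal programs it gives
\[
p\wedge r\imp s,\quad\neg p\imp q,\quad\neg r\imp q
\quad\vdash_\LL\quad\neg s\imp q .
\]
To check the latter inference in $\KC$, note that $\neg s$ yields
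$\neg(p\wedge r)$, hence $\neg\neg p\imp\neg r$. So $q$ follows from either
disjunct of $\neg p\vee\neg\neg p$.

Now substitute $\neg p\vee\neg\neg p$ for $q$, $\neg p$ for $r$, and $\bot$
for $s$. All premises of both inferences become theorems of $\IPL$, and so
does $\neg s$. In each case $\vdash_\LL\neg p\vee\neg\neg p$, so $\LL$
contains $\KC$.
\end{proof}

The argument also shows which instances of the axiom are needed for a given
pair of programs.

\begin{coroll}
Let $\Pi_1,\Pi_2$ be programs in a language $L$, and let $W$ consist of the
formulas $\neg D\vee\neg\neg D$ such that $\neg D$ occurs in
$\Pi_1\cup\Pi_2$. Then $\Pi_1$ and $\Pi_2$ are strongly equivalent in $L$
iff $\Pi_1\cup W\equiv_\IPL\Pi_2\cup W$.
\end{coroll}

\begin{proof}
The condition implies $\Pi_1\equiv_\KC\Pi_2$, so it is sufficient. If it
fails, say $\Pi_1\cup W\nvdash_\IPL A\imp B$ for a rule $A\imp B$ of
$\Pi_2$, carry out the proof of lemma~\ref{lind} in $\IPL$, with
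$T=\Pi_1\cup W\cup\{A\}$. Since $W\subseteq\Gamma$, the proof of
lemma~\ref{key} applies to all bodies and heads in $\Pi_1\cup\Pi_2$. The
programs are then separated exactly as in theorem~\ref{main}.
\end{proof}

For programs without $\neg$ the set $W$ is empty, and we recover the result
of~\cite{djh} that $\IPL$ suffices for them.

Finally, the theorems of $\Gthree$ are the formulas that belong to every
$\Gamma_{Y,X}$. By lemma~\ref{sound}, programs equivalent in $\Gthree$ are
strongly equivalent. Together with theorem~\ref{main}, this shows that
every logic between $\KC$ and $\Gthree$ captures strong equivalence
(compare~\cite{ptw}). In particular the characterization of~\cite{lpv},
from which the original proof started, is here a consequence.

\end{document}
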